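# Periodic solutions of planar systems with finite-rotation blow-up: existence, multiplicity and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagnetta and Gidoni proved that a time-periodic planar system has a periodic solution under six hypotheses. One of them requires every blow-up solution to rotate infinitely often. We replace four of the six by a single weaker condition, which concerns only solutions with $|z(0)|=|z(T)|$. For Hamiltonian systems we obtain infinitely many periodic solutions, both under their hypotheses and under hypotheses allowing blow-up with finite rotation. Finally, we construct a $C^\infty$ Hamiltonian that satisfies the Ambrosetti–Rabinowitz condition and their other five hypotheses, but has no solution of the given period. This answers their question whether the hypothesis on blow-up can simply be deleted.

## 1. Introduction

We study
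$$\dot z=F(t,z),\qquad z\in\mathbb R^2. \tag{1}$$
Throughout, $F$ is a Carathéodory function, $T$-periodic in $t$. This is hypothesis (A1) of [CG]. In particular, $m_R(t)=\max_{|z|\le R}|F(t,z)|$ is integrable on $[0,T]$. Put $J(x,y)=(y,-x)$ and
$$\omega(t,z)=\frac{\langle F(t,z),Jz\rangle}{|z|^2},\qquad \operatorname{rot}z=\frac1{2\pi}\int_0^T\omega(t,z(t))\,dt,\qquad \|z\|=\max_{[0,T]}|z|.$$
Thus $\operatorname{rot}z$ counts the clockwise turns of a nowhere vanishing solution.

The system is *Hamiltonian* if $F=J\nabla_zH$, with $H$ of class $C^1$ in $z$. In the coordinates $z=\sqrt{2\rho}\,(\cos\theta,-\sin\theta)$ it then reads $\dot\theta=H_\rho=\omega$, $\dot\rho=-H_\theta$. The Ambrosetti–Rabinowitz condition with exponent $\mu>2$ is
$$0<\text{const}\le \mu H(t,z)\le\langle z,\nabla_zH(t,z)\rangle\quad\text{for large }|z|. \tag{AR}$$
Integration along rays gives $H\ge c|z|^\mu$ for large $|z|$. So (AR) implies $\omega\to+\infty$ uniformly as $|z|\to\infty$.

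### Known results

Cagnetta and Gidoni [CG, Theorem 3.1] prove that (1) has a $T$-periodic solution under the following additional hypotheses.

- **(A2)** Cauchy problems have unique solutions.
- **(A3)** Every solution that vanishes at some time in $[0,T]$ can be continued to all of $[0,T]$.
- **(A4)** If a solution on $[0,b)$, $b\le T$, blows up at $b$, then its rotation on $[0,t]$ tends to $+\infty$ as $t\to b$.
- **(A5)** Among solutions defined on $[0,T]$, $\operatorname{rot}z\to+\infty$ as $|z(0)|\to\infty$.
- **(A6)** $\liminf_{|z|\to\infty}\omega(t,z)>-\infty$, uniformly for a.e. $t$.

They deduce [CG, Theorem 5.1] that a Hamiltonian system has a $T$-periodic solution under (A2), (A3), (AR) and
$$H_\rho\ge c|H_\theta|^\gamma\quad\text{for large }\rho,\qquad c>0,\ \gamma\ge1. \tag{H1}$$
They leave open the case of blow-up with finite rotation, in particular whether (A4) can be dropped [CG, Remark 6.1]. They also leave open multiplicity in the Hamiltonian case.

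Infinitely many periodic solutions are known for superquadratic systems under hypotheses that ensure global existence [BB, Bo]. Without global existence, they are known for superlinear second order equations with an equilibrium [Ja, Ha, FS] or satisfying (A3) [G]. For those equations (A4) is automatic. Wang and Qian [WQ] obtain subharmonics without uniqueness or global existence, for systems comparable at zero and at infinity with positively homogeneous ones.

### New results

Uniqueness is not assumed unless stated. Call a solution on $[0,T]$ *balanced* if $|z(0)|=|z(T)|$.

**Theorem 1.** *Assume (A3) and*

**(R)** *for every $n$, the nowhere vanishing balanced solutions with $|\operatorname{rot}z|\le n$ are uniformly bounded on $[0,T]$.*

*Then (1) has a $T$-periodic solution.*

The next theorem shows that (A3)–(A6) imply (R), so Theorem 1 contains [CG, Theorem 3.1]. We weaken (A6) to

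**(L)** there is $a\in L^1(0,T)$ with $\omega(t,z)\ge-a(t)$ for a.e. $t$ and all $|z|\ge1$.

Let $B^+$ be the set of times $b\in\mathbb R$ of *forward blow-up with finite rotation*. This means that some nonvanishing solution on an interval $[b-\varepsilon,b)$ satisfies $|z(t)|\to\infty$ as $t\to b$ and $\int_{b-\varepsilon}^b\omega^+(t,z(t))\,dt<\infty$. Define $B^-$ in the same way with intervals $(b,b+\varepsilon]$. Both sets are $T$-periodic.

**Theorem 2.** *Assume (A3), (L) and one of the following.*

- **(a)** *(A4) and (A5) hold.*
- **(b)** *One of $B^+,B^-$ is empty, and $\operatorname{rot}z\to+\infty$ as $\min_{[0,T]}|z|\to\infty$ among solutions on $[0,T]$.*
- **(c)** *One of $B^+\cap\overline{B^-}$ and $\overline{B^+}\cap B^-$ is empty, and $\omega(t,z)\to+\infty$ as $|z|\to\infty$ for a.e. $t$.*

*Then (R) holds, so (1) has a $T$-periodic solution.*

*If the system is also Hamiltonian, then for every sufficiently large integer $n$ it has a $T$-periodic solution with $\operatorname{rot}z=n$. It has at least two such solutions if $F$ is continuous.*

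**Corollary 3.** *Let $H$ satisfy (A3) and (AR). Suppose that, for one choice of sign,*
$$\pm H_\theta\le g(\rho)\,\bigl(b(t)+H_\rho\bigr)\quad\text{for large }\rho, \tag{2}$$
*where $b\in L^1(0,T)$, $g>0$ is continuous and $\int^\infty d\rho/g=\infty$. Then all the conclusions of Theorem 2 hold.*

Condition (H1) gives $|H_\theta|\le1+H_\rho/c$, which is (2) with constant $g$. Condition (2) is much weaker. For example, (H1) fails for $H=x^4+y^4$. In contrast, (2) holds with $g=C\rho$ for $H=q_1(t)x^4+q_2(t)y^4$, whenever $q_1,q_2$ are measurable and lie between positive constants. Also, $H_\theta$ is bounded above in the examples of [CG, Section 6]. So Corollary 3 covers that entire family, including the members that violate (A4).

**Corollary 4.** *Let (1) be Hamiltonian and satisfy (A2), (L), and (b) or (c). Suppose it has one $T$-periodic solution, as it does under (A3). Then for every $m\ge1$ it has infinitely many $mT$-periodic solutions that are not $lT$-periodic for any integer $1\le l<m$.*

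With no hypothesis on blow-up, existence survives in a generalized sense. Let $S^2=\mathbb R^2\cup\{\infty\}$. A *generalized solution* is a continuous map $z:[0,T]\to S^2$ that solves (1) on the relatively open set where it is finite.

**Theorem 5.** *Let $H$ satisfy (A3) and (AR). Then at least one of the following holds.*

1. *For every large integer $n$ there is a $T$-periodic solution with $\operatorname{rot}z=n$.*
2. *There is a nowhere vanishing generalized solution with $z(0)=z(T)$ which equals $\infty$ on a nonempty null set, and along which $\omega$ is integrable.*

The last theorem shows that the condition on $B^\pm$ in (c) cannot be allowed to fail at even one instant per period.

**Theorem 6.** *Let $2<\mu<4$ and $T=2$. There is a $T$-periodic $H\in C^\infty(\mathbb R\times\mathbb R^2)$ such that:*

- *(AR) holds with exponent $\mu$, and $|z|^4/9\le H\le|z|^4/7$ for large $|z|$;*
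- *(A1), (A2), (A3), (A5) and (A6) hold;*
- *$B^+=B^-=\frac12+2\mathbb Z$;*
- *there is no $T$-periodic solution.*

Hence (A4) cannot be deleted from [CG, Theorem 3.1], nor (H1) from [CG, Theorem 5.1].

**Sources of ideas.** Using a rotation count in place of an a priori bound goes back to [CMZ]; here no homotopy of equations is needed. Curves on which a map preserves one polar coordinate are used in the theory of bend-twist maps [PZ]. Truncation followed by the Poincaré–Birkhoff theorem is the classical approach to multiplicity [Ja, Ha, FS], and adding a large auxiliary twist is a device used in [FU]. Solutions are allowed the value $\infty$ in [G]. Our generalized solutions, which may also return from $\infty$, are analogous to the collision solutions of [BR].

## 2. Compactness

For Carathéodory fields, write $F_j\to F$ if $\int_0^T\max_{|z|\le R}|F_j-F|\,dt\to0$ for every $R$. We set $|\infty|=\infty$, which extends $\|z\|$ and the word "balanced" to generalized solutions.

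**Lemma 7.** *Let $F_j\to F$, and let $z_j$ be a generalized solution for $F_j$. Then a subsequence converges uniformly in $S^2$ to a generalized solution of (1).*

If the limit is everywhere finite, the convergence is also uniform in $\mathbb R^2$.

*Proof.* Let $f\in C_c^1(\mathbb R^2)$, extended by $f(\infty)=0$. Then
$$f(z_j(t))-f(z_j(s))=\int_s^t\langle\nabla f(z_j),F_j(\tau,z_j)\rangle\,d\tau,$$
where the integrand is read as $0$ when $z_j=\infty$. The integrands are uniformly integrable, so the functions $f\circ z_j$ are equicontinuous.

Each coordinate function of $S^2\subset\mathbb R^3$ is a uniform limit of functions $f+\text{const}$. Hence the $z_j$ are equicontinuous in $S^2$, and a subsequence converges uniformly to some $z$. The identity passes to the limit by dominated convergence. Taking $f$ equal to a Cartesian coordinate on a large disc shows that $z$ solves (1) where it is finite. ∎

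**Lemma 8.** *Under (A3) there are $0<\delta<1<M$ such that every generalized solution with $\min|z|\le\delta$ has $\max|z|\le M$. The same holds for solutions on compact subintervals of $[0,T]$.*

*Proof.* Otherwise there are generalized solutions with $\min|z_j|\to0$ and $\max|z_j|\to\infty$. A limit takes both values $0$ and $\infty$, contradicting (A3).

A solution on a subinterval extends to a generalized solution: continue it maximally, and give it the value $\infty$ at the remaining times. ∎

Whenever (A3) holds, $\delta$ and $M$ denote these constants.

## 3. Proof of Theorem 1

Suppose there is no $T$-periodic solution. Let $Z\subset X=C([0,T];\mathbb R^2)$ be the set of balanced solutions. By Lemma 7, $Z$ is closed and its closed bounded subsets are compact.

**Step 1: isolating a compact part of $Z$.** If $z\in Z$ and $\|z\|>M$, then $\min|z|>\delta$. On this part of $Z$ the function $\operatorname{rot}$ is continuous. It takes no integer value, because a balanced solution with integer rotation is periodic.

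Fix an integer $n>\frac1{2\pi\delta}\int_0^Tm_{M+1}$. Then $|\operatorname{rot}z|<n$ when $z\in Z$ and $\|z\|=M+1$. Therefore
$$K=\{z\in Z:\|z\|\le M+1\}\cup\{z\in Z:\|z\|\ge M+1,\ |\operatorname{rot}z|\le n\},$$
$$K'=\{z\in Z:\|z\|\ge M+1,\ |\operatorname{rot}z|\ge n\}$$
are disjoint closed sets with union $Z$. By (R), $K$ is compact. Choose a bounded open set $U\subset X$ with $K\subset U$ and $\overline U\cap K'=\emptyset$. Then $Z\cap\partial U=\emptyset$.

**Step 2: approximation.** By cutting off and mollifying, choose smooth fields $F_j\to F$ with compact support in $z$. Let $\varphi_j^t$ be their evolution maps from time $0$ to time $t$. These are diffeomorphisms of the plane. Put
$$f_j(p)=|\varphi_j^T(p)|^2-|p|^2,\qquad q_j=(\varphi_j^T)^{-1}(0).$$
By Sard's theorem there are regular values $c_j$ of $f_j$ with $c_j\to0$. Let $\Gamma_j=f_j^{-1}(c_j)$, and write $z_{j,p}(t)=\varphi_j^t(p)$. For large $j$:

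1. $z_{j,p}\notin\partial U$ for every $p\in\Gamma_j$;
2. if $p\in\Gamma_j$ and $z_{j,p}$ vanishes somewhere, then $z_{j,p}\in U$;
3. $f_j(0)>c_j>f_j(q_j)$.

To see this, suppose one assertion fails for infinitely many $j$, and apply Lemma 7. For the first, a limit lies in $Z\cap\partial U$, which is empty. For the second, a limit vanishes somewhere, so it has norm at most $M$. It is balanced, so it belongs to $K$ and hence to the open set $U$, a contradiction. For the third, we would have $|\varphi_j^T(0)|^2\le c_j$ or $|q_j|^2\le-c_j$. A limit of $z_{j,0}$ or of $z_{j,q_j}$ then vanishes at both $0$ and $T$. It is finite by Lemma 8, and hence periodic.

**Step 3: a separating circle.** Fix a large $j$ and let $\Gamma'=\{p\in\Gamma_j:z_{j,p}\in U\}$. By assertion 1, this bounded set is open and closed in $\Gamma_j$. So it is a compact one-dimensional manifold, that is, a finite union of disjoint embedded circles.

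The path $s\mapsto(\varphi_j^s)^{-1}(0)$, $0\le s\le T$, joins $0$ to $q_j$. By assertion 2 it avoids the closed set $\Gamma_j\setminus\Gamma'$. Perturb it slightly, with fixed endpoints, so that it is transverse to $\Gamma_j$ and still avoids that set.

The function $f_j-c_j$ changes sign at each crossing. By assertion 3, the number of crossings is odd. Hence some circle $C\subset\Gamma'$ is crossed an odd number of times, and exactly one of $0,q_j$ lies inside $C$.

**Step 4: winding numbers.** Identify $\mathbb R^2$ with $\mathbb C$. On $C$, the maps $p\mapsto\varphi_j^t(p)-\varphi_j^t(q_j)$ form a nowhere vanishing homotopy from $p-q_j$ to $\varphi_j^T(p)$. So $\varphi_j^T(p)/p$ has the same winding number along $C$ as $(p-q_j)/p$, namely $\pm1$.

This quotient is therefore a positive real number at some $p_j\in C$. At that point,
$$|\varphi_j^T(p_j)-p_j|^2=\bigl(|\varphi_j^T(p_j)|-|p_j|\bigr)^2\le|c_j|.$$
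The solutions $z_{j,p_j}$ lie in the bounded set $U$. A subsequence converges to a solution of (1) with $z(0)=z(T)$, a contradiction. ∎

## 4. The a priori bound

Assume (A3) and (L). Define
$$w(t,z)=\begin{cases}0,&|z|\le1,\\ \omega^+(t,z),&1<|z|<\infty,\\ \liminf_{|y|\to\infty}\omega^+(t,y),&z=\infty,\end{cases}\qquad \nu(z)=\frac1{2\pi}\int_0^Tw(t,z(t))\,dt .$$
For a.e. $t$, the function $w(t,\cdot)$ is nonnegative and lower semicontinuous on $S^2$. By Fatou's lemma, $\nu$ is lower semicontinuous under uniform convergence in $S^2$.

Enlarge $a$ so that $a\ge m_1/\delta$, and put $\Lambda=\frac1{2\pi}\int_0^Ta$. Then
$$|\omega(t,z)-w(t,z)|\le a(t)\qquad\text{for }\delta\le|z|<\infty. \tag{3}$$
By Lemma 8, every solution on $[0,T]$ with $\|z\|>M$ therefore satisfies
$$|\operatorname{rot}z-\nu(z)|\le\Lambda. \tag{4}$$

**Lemma 9.** *Assume also (a), (b) or (c). For every $N$, the generalized solutions with $|z(0)|=|z(T)|<\infty$ and $\nu(z)\le N$ are uniformly bounded.*

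*Proof.* Otherwise there is a sequence $z_j$ of them with $\|z_j\|\to\infty$, infinite values being allowed. A subsequence converges to a balanced generalized solution $z$ that takes the value $\infty$ and has $\nu(z)\le N$.

*Case (a).* A generalized solution $y$ with $y(0)\ne\infty$ and $\nu(y)<\infty$ is everywhere finite. Indeed, otherwise $|y|>\delta$ by Lemma 8. By (3), its rotation before its first blow-up time is then at most $\nu(y)+\Lambda$, contradicting (A4).

Thus the $z_j$ are ordinary solutions. By (4) and (A5), $z_j(0)$ is bounded. Hence $z(0)\ne\infty$, so $z$ is everywhere finite, a contradiction.

For the other cases we use the following observation. Let $y$ be a balanced generalized solution with $\nu(y)<\infty$ that takes both finite and infinite values. Extend $|y|$ periodically, and let $E\subset\mathbb R$ be the closed set where $|y|=\infty$. Every component $(t_1,t_2)$ of $\mathbb R\setminus E$ is bounded, and
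$$t_1\in B^-,\qquad t_2\in B^+. \tag{5}$$

*Case (b).* By (5), no such $y$ exists. So the $z_j$ are ordinary solutions and $z\equiv\infty$. Then $\min|z_j|\to\infty$, while $\operatorname{rot}z_j\le N+\Lambda$. This contradicts (b).

*Case (c).* Here $w(t,\infty)=\infty$ a.e., so the set $E$ associated with $z$ is nonempty and null. Take a component $(t_1,t_2)$ of its complement. There are points $t>t_2$ outside $E$ arbitrarily close to $t_2$. The component containing such a point has its left endpoint in $[t_2,t)$. By (5), $t_2\in B^+\cap\overline{B^-}$. Symmetrically, $t_1\in\overline{B^+}\cap B^-$. This contradicts (c). ∎

Lemma 9 and (4) give (R). This proves the first part of Theorem 2.

## 5. Hamiltonian systems

We use the following form of the Poincaré–Birkhoff theorem, which does not require uniqueness.

**Theorem (Fonda–Ureña [FU, Theorem 1.1]).** *Let $\mathcal H(s,\theta,\rho)$, $\mathcal H_\theta$ and $\mathcal H_\rho$ be continuous on $\mathbb R^3$, $\tau$-periodic in $s$ and $2\pi$-periodic in $\theta$. Let $n\in\mathbb Z$. Suppose that all solutions of $\theta'=\mathcal H_\rho$, $\rho'=-\mathcal H_\theta$ with $\rho(0)\in[\rho_1,\rho_2]$ exist on $[0,\tau]$. Suppose also that $\theta(\tau)-\theta(0)$ is less than $2\pi n$ when $\rho(0)=\rho_1$, and greater than $2\pi n$ when $\rho(0)=\rho_2$. Then there are two solutions, distinct modulo $2\pi$ in $\theta$, with*
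$$\rho(\tau)=\rho(0)\in(\rho_1,\rho_2),\qquad\theta(\tau)=\theta(0)+2\pi n.$$

The case of general $n$ reduces to $n=0$ by using $\theta-2\pi ns/\tau$ as the angle.

For the rest of the paper, fix a smooth function $\beta$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has $\beta'>0$ on $(0,1)$.

### Proof of the Hamiltonian part of Theorem 2

Subtracting $H(t,0)$, we may assume $H(t,0)=0$. Then $|H(t,z)|\le|z|\,m_R(t)$ for $|z|\le R$, and $H$ is continuous if $F$ is. Write $r=|z|$, so that $\omega=H_r/r$. Put
$$G_R(r)=\int_0^rs\,\beta(s-R)\,ds.$$
The Hamiltonian $G_R(|z|)$ preserves $r$ and has angular velocity $\beta(r-R)$.

Steps 1–4 use only (A3) and (L).

**Step 1: truncation.** For integers $k>M$, choose smooth functions $\chi_k(r)\in[0,1]$ such that:

- $\chi_k=1$ on $[\delta,k+1]$;
- $\chi_k=0$ on $[0,\delta/2]$ and on $[k+2,\infty)$;
- $|\chi_k'|\le2$ on $[k+1,k+2]$;
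- the restriction of $\chi_k$ to $[0,\delta]$ does not depend on $k$.

Set
$$H_k=\chi_k(r)H+b_k(t)G_k(r),\qquad b_k=k+3m_{k+2}.$$
The field of $H_k$ equals $F$ for $\delta\le r\le k$. Its angular velocity is
$$\omega_k=\chi_k\omega+\chi_k'H/r+b_k\,\beta(r-k).$$
For $\delta\le r\le k+1$ this is at least $\omega$. For $r\ge k+1$ the first two terms sum to at least $-3m_{k+2}$, so $\omega_k\ge k$. Hence
$$\omega_k\ge\min(\omega,k)\qquad\text{for }r\ge\delta. \tag{6}$$

**Step 2: an auxiliary boundary value problem.** Let $A\ge0$ and $R>M$, and let $n$ be an integer with $0<n<kT/2\pi$. We claim that the system of $H_k$ has a nowhere vanishing solution with
$$|z(T)|=|z(0)|,\qquad \operatorname{rot}z+A\,\beta(|z(0)|-R)=n, \tag{7}$$
and has two if $F$ is continuous. Here rotation is computed with $\omega_k$.

Suppose first that $F$ is continuous. Extend
$$\mathcal H(s,z)=T\beta'(s)\,H_k(T\beta(s),z)+2\pi A\,\beta'(s-1)\,G_R(|z|),\qquad0\le s\le2,$$
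with period $2$. On $[0,1]$ this is the system of $H_k$ with time reparametrized. On $[1,2]$ it rotates the circle of radius $r$ by $A\beta(r-R)$ turns.

Since $\mathcal H$ vanishes near the origin, we can write it in the coordinates $(\theta,\rho)$ and extend it by zero to $\rho\le0$. The radius is conserved in the regions $r<\delta/2$ and $r>k+2$, so all solutions are global. Solutions starting at radius $\delta/4$ make no turns. Those starting at radius $k+3$ make at least $kT/2\pi>n$ turns.

The Fonda–Ureña theorem gives two $2$-periodic solutions with $n$ turns. Their restrictions to $[0,1]$ are distinct, because the system on $[1,2]$ is smooth. They yield two solutions of (7).

For general $F$, mollify $H_k$ in $t$ with a nonnegative kernel. The resulting Hamiltonians are continuous with continuous gradients. They vanish for $r\le\delta/2$, and are radial with angular velocity at least $k$ for $r\ge k+2$. The preceding argument gives solutions of (7) for them, lying in $\delta/4\le r\le k+3$. Lemma 7 gives a limit that solves (7) for $H_k$.

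**Step 3: avoiding the inner truncation.** Let $z$ solve (7), and suppose $\min|z|\le\delta$. Then $\|z\|\le M$. Otherwise, on some subinterval, $|z|$ would pass between $\delta$ and a number $M'\in(M,k)$ while remaining in $[\delta,M']$. There $z$ solves (1), contradicting Lemma 8.

Since $R>M$, (7) now gives $\operatorname{rot}z=n$. On $r\le M$, however, $|\omega_k|\le C\,m_M(t)$ with $C$ independent of $k$. Fix an integer $n_0>\frac C{2\pi}\int_0^Tm_M$. For $n\ge n_0$, every solution of (7) thus has $\min|z|>\delta$, whatever $k,R,A$ are.

**Step 4: passing to the limit.** Fix $n\ge n_0$, $A$ and $R$, and let $z_k$ solve (7) for $H_k$. By (3) and (6),
$$\frac1{2\pi}\int_0^T\min\{w(t,z_k(t)),k\}\,dt+A\,\beta(|z_k(0)|-R)\le n+\Lambda. \tag{8}$$
By Step 3, $z_k$ solves the system whose field is $F$ for $r\le k$ and $J\nabla H_k$ for $r\ge k$. These fields converge to $F$. By Lemma 7, (8) and Fatou's lemma, every sequence of such solutions with $k\to\infty$ has a subsequence converging to a balanced generalized solution $z$ with
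$$\nu(z)\le n+\Lambda. \tag{9}$$

**Step 5: choice of $A$ and $R$.** Choose $R>M$ larger than the bound in Lemma 9 for $N=n+\Lambda$, and choose $A>n+\Lambda$. By (8), $|z_k(0)|<R+1$. Every limit in Step 4 therefore has finite endpoints, and Lemma 9 gives $\|z\|<R$.

Consequently, for all large $k>R$, every solution of (7) satisfies $\delta<|z(t)|<R$ on $[0,T]$. It then solves (1), is balanced, and has $\operatorname{rot}z=n$. So it is $T$-periodic. Step 2 provides one such solution, and two if $F$ is continuous. ∎

### Proof of Theorem 5

Condition (AR) implies (L) and $w(t,\infty)=\infty$. Apply Steps 1–4 with $A=0$, so that $z_k(0)=z_k(T)$.

If the first alternative fails, there is $n\ge n_0$ such that no $T$-periodic solution of (1) has rotation $n$. For this $n$ we must have $\|z_k\|>k$. A limit $z$ therefore takes the value $\infty$, and satisfies $z(0)=z(T)$ and $|z|\ge\delta$. By (9) it is finite a.e. By (3) and (9), $\omega(t,z(t))$ is integrable. ∎

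### Proof of Corollary 3

Let $V$ be a primitive of $1/g$, so that $V(\rho)\to\infty$ as $\rho\to\infty$. Along a solution, $\frac d{dt}V(\rho)=-H_\theta/g(\rho)$.

With the minus sign in (2), this derivative is at most $b+\omega$ for large $\rho$, so $B^+=\emptyset$. With the plus sign, it is at least $-b-\omega$, so $B^-=\emptyset$. Together with (AR), this gives (L) and (c). ∎

### Proof of Corollary 4

Let $\gamma$ be a $T$-periodic solution. Choose $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on a neighbourhood of the disc $|z|\le\|\gamma\|$. Let $\psi_p$ be the time-one map of the Hamiltonian $\chi(\zeta)\langle J^{-1}p,\zeta\rangle$. It preserves area, depends smoothly on $p$, and is the identity outside a fixed disc. Moreover, $\psi_p(0)=p$ for $|p|\le\|\gamma\|$.

The substitution $z=\psi_{\gamma(t)}(\zeta)$ gives
$$\dot\zeta=J\nabla_\zeta\bigl[H(t,\psi_p(\zeta))\bigr]-\sum_{i=1}^2\dot\gamma_i(t)\,(D\psi_p)^{-1}\partial_{p_i}\psi_p(\zeta),\qquad p=\gamma(t).$$
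The fields $(D\psi_p)^{-1}\partial_{p_i}\psi_p$ are smooth, divergence free and compactly supported. So this is a $T$-periodic Carathéodory Hamiltonian system that coincides with (1) outside a disc.

It therefore satisfies (L), and (b) or (c), also with $mT$ in place of $T$. By (A2), its only solution that vanishes somewhere is $\zeta\equiv0$, so (A3) holds on $[0,mT]$. Theorem 2 gives $mT$-periodic solutions with $n$ turns for every large $n$.

If such a solution is also $lT$-periodic, then $m/\gcd(l,m)$ divides $n$. For $n$ coprime to $m$, this excludes $1\le l<m$. ∎

## 6. Proof of Theorem 6

We first construct a system whose $2$-periodic solutions all lie on two rays at time $0$. We then modify it near that time. The modification destroys the solutions through these rays, and does not change the endpoints of any surviving solution.

We work on the period interval $[-\frac12,\frac32]$ and translate time at the end. Write $z=\sqrt{2\rho}\,e^{-i\theta}$. The Hamiltonian $H_0=\rho^2/2=|z|^4/8$ has flow
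$$\Phi^t(z)=e^{-it|z|^2/2}z.$$

### Step 1: a twist combined with a translation

Let $\kappa\ge0$ be smooth, supported in $(\frac34,\frac54)$, with integral $1$. Put
$$H_1(t,z)=H_0(z)-\kappa(t)\operatorname{Re}\Phi^{1-t}(z)=\tfrac12\rho^2-\kappa(t)\sqrt{2\rho}\,\cos\bigl(\theta+(1-t)\rho\bigr).$$
Since $\Phi^t$ preserves area, the variable $\zeta=\Phi^{1-t}(z)$ evolves under the Hamiltonian $-\kappa(t)\operatorname{Re}\zeta$. That is,
$$\dot\zeta=i\kappa(t). \tag{10}$$
In particular, all solutions for $H_1$ are global. Also, as $\rho\to\infty$,
$$H_1=\tfrac12\rho^2+O(\rho^{1/2}),\qquad\rho\,\partial_\rho H_1=\rho^2+O(\rho^{3/2}). \tag{11}$$

### Step 2: an auxiliary scalar flow

Let $v(u,\tau)=\beta(\tau)\beta(u-\tau+3)$ and $L=\max\beta'$. Let $W(u,\tau)$ be the value at time $0$ of the solution of $du/d\tau=v(u,\tau)$ that equals $u$ at time $\tau$.

The function $W$ is smooth and constant along solutions. We have $0\le v\le1$, $|v_u|\le L$, and $v=0$ for $\tau\le0$. Hence
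$$W_\tau=-vW_u,\qquad0\le u-W\le\tau^+,\qquad W_u\ge e^{-L\tau^+}. \tag{12}$$
We need two further properties.

- **(W1)** If $\tau\le0$ or $u\le-3$, then $v=0$ and $W=u$.
- **(W2)** If $\tau\ge\max(1,u+3)$, then $v=0$ and $W=W_\infty(u)$ is independent of $\tau$. Moreover, $W_\infty(u)<-1$.

Only the last inequality needs explanation. A solution with $u(0)\ge-1$ has $u(1)\ge-1$. It then equals $u(1)+\tau-1$ for $\tau\ge1$, because $v=1$ along this line. So it never enters the region in (W2).

### Step 3: the modified Hamiltonian

Fix a small $\varepsilon>0$ with $(1+L)\varepsilon\le1$. Use independent variables $(t,\theta,P)$ with $|\theta|\le\pi/2$ and $P>0$. Set
$$u=\log P,\qquad r=\sqrt{\theta^2+P^2t^2},\qquad(c,s)=\frac{(\theta,Pt)}r,\qquad\tau=-\varepsilon\log(100r).$$
In this section $r$ no longer denotes $|z|$. With $v,W,W_u$ evaluated at $(u,\tau)$, define
$$I=e^W,\qquad D=IW_u(1+\varepsilon vs^2),\qquad\lambda=\frac{\varepsilon v}{1+\varepsilon vs^2},$$
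$$\rho=P\bigl(1-\lambda c(c-s)\bigr),\qquad h=\tfrac12P^2\bigl(1+2\lambda s(c-s)\bigr),\qquad\Theta=\frac{P(\theta-Pt)}D. \tag{13}$$

Near any point with $r=0$, (W2) gives $v=\lambda=0$ and $W=W_\infty(u)$. So $I,D,\rho,h,\Theta$ extend smoothly across $r=0$, with $D>0$, and
$$I<e^{-1}\qquad\text{when }t=\theta=0. \tag{14}$$

By (W1), outside the region $\{r<1/100,\ P>e^{-3}\}$ we have
$$\rho=I=P,\qquad h=\tfrac12P^2,\qquad\Theta=\theta-Pt. \tag{15}$$
Inside that region, $|\theta|<1/100$ and $|t|<e^3/100<1/4$. We can therefore extend $\rho,h,I$ and $\Theta-\theta$ smoothly to all $\theta$, with period $\pi$.

At fixed $(t,\theta)$,
$$\partial_uc=-cs^2,\qquad\partial_us=sc^2,\qquad\partial_u\tau=-\varepsilon s^2.$$
The first derivatives of $v$ are bounded. Hence $\lambda$ and $\partial_u\lambda$ are $O(\varepsilon)$, uniformly in all variables. It follows that
$$\rho=P(1+O(\varepsilon)),\qquad\partial_u\log\rho=1+O(\varepsilon),\qquad\partial_u\log h=2+O(\varepsilon).$$
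For small $\varepsilon$, the map $(t,\theta,P)\mapsto(t,\theta,\rho)$ is thus a diffeomorphism onto $\{\rho>0\}$. Let $H_2(t,\theta,\rho)$ be $h$ expressed in the new coordinates. Then
$$H_2=\tfrac12\rho^2(1+O(\varepsilon)),\qquad\rho\,\partial_\rho H_2=(2+O(\varepsilon))H_2. \tag{16}$$
By (15),
$$H_2=H_0\quad\text{if }|t|\ge\tfrac14,\quad\text{or }\operatorname{dist}(\theta,\pi\mathbb Z)\ge\tfrac1{100},\quad\text{or }\rho\le e^{-3}. \tag{17}$$
In particular, $H_2$ is smooth on $\mathbb R\times\mathbb R^2$.

### Step 4: two first integrals

We show that $I$ and $\Theta$ are constant along the nonzero solutions for $H_2$. Work first where $|\theta|\le\pi/2$ and $r>0$, and put $\eta=c\,d\theta+sP\,dt$. Then $d\log r=\eta/r+s^2du$, so (12) gives
$$dI=IW_u(du-v\,d\tau)=D\,(du+\lambda\eta/r).$$
Let $S=P\theta-\frac12P^2t$. Substituting $du=dI/D-\lambda\eta/r$ and using $\theta-Pt=r(c-s)$, we obtain
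$$\begin{aligned}dS&=P\,d\theta-\tfrac12P^2dt+P(\theta-Pt)\,du\\&=P\,d\theta-\tfrac12P^2dt-P\lambda(c-s)\eta+\Theta\,dI\\&=\rho\,d\theta-h\,dt+\Theta\,dI.\end{aligned}$$
Exterior differentiation yields
$$d\rho\wedge d\theta-dH_2\wedge dt=dI\wedge d\Theta .$$
By continuity and periodicity, this holds wherever $\rho>0$.

The left side never vanishes, so $dI$ and $d\Theta$ are independent. Its kernel contains the vector field
$$Y=\partial_t+(H_2)_\rho\,\partial_\theta-(H_2)_\theta\,\partial_\rho.$$
Hence $Y(I)\,d\Theta-Y(\Theta)\,dI=0$, and so $Y(I)=Y(\Theta)=0$.

These integrals have the following property:
$$t=0\ \text{ and }\ \Theta\in\pi\mathbb Z\quad\Longrightarrow\quad I<e^{-1}. \tag{18}$$
It suffices to check this for $|\theta|\le\pi/2$. If $|\theta|\ge1/100$, then $\Theta=\theta\notin\pi\mathbb Z$. If $0<|\theta|<1/100$, then (12) gives
$$\frac PD\le e^{(1+L)\tau}=(100|\theta|)^{-(1+L)\varepsilon}\le\frac1{100|\theta|}.$$
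Thus $0<|\Theta|\le1/100$, and again $\Theta\notin\pi\mathbb Z$. The remaining case $\theta=0$ is (14).

### Step 5: there is no periodic solution

Let $H=H_2$ on $[-\frac12,\frac12]$ and $H=H_1$ on $[\frac12,\frac32]$, extended with period $2$. Both pieces equal $H_0$ near the junctions, so $H$ is smooth.

Suppose $z$ is a $2$-periodic solution. On $[-\frac12,\frac12]$ it is either identically zero or nowhere zero. In the first case put $p=0$. In the second put $p=\sqrt{2I}\,e^{-i\Theta}$, using its constant values of $I$ and $\Theta$. By (15),
$$z(\pm\tfrac12)=\Phi^{\pm1/2}(p).$$
By (10), $z(\frac32)=\Phi^{1/2}(\Phi^1(p)+i)$. Periodicity gives $\Phi^{-1}(p)-\Phi^1(p)=i$, that is,
$$2p\sin(|p|^2/2)=1.$$
So $p$ is real, and $|\sin x|\le|x|$ gives $|p|\ge1$. Hence $\Theta\in\pi\mathbb Z$ and $I\ge\frac12>e^{-1}$. At $t=0$ this contradicts (18).

### Step 6: the remaining properties

Smoothness gives (A1) and (A2). Since $\langle z,\nabla H\rangle=2\rho H_\rho$, (11) and (16) give (AR) with exponent $\mu$ and the quartic bounds, once $\varepsilon$ is small. Condition (A6) follows from (AR).

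For (A3), consider the solution for $H_1$ that vanishes at a given time in $[-\frac12,\frac32]$. By (10), for $|t|\le\frac12$ it has the form
$$z(t)=\Phi^{t-1}(-i\sigma)=-i\sigma\,e^{i(1-t)\sigma^2/2},\qquad0\le\sigma\le1.$$
This is either zero or within angle $\frac34$ of the imaginary axis. By (17), $H=H_0=H_1$ near it for these times. So it is also a solution for $H$ on all of $[-\frac12,\frac32]$. By uniqueness, (A3) holds.

For (A5), note that $H=H_0$ on $[-\frac12,-\frac14]$. A solution on the period interval with $|z(-\frac12)|>1$ therefore has $\nu(z)\ge|z(-\frac12)|^2/16\pi$. Now apply (4).

It remains to locate the blow-up times. There are none in $[\frac14,\frac74]$, by (10) and (17). On $[-\frac12,\frac12]$, $I$ is constant along solutions. If $P\ge1$, then $r\ge|t|$, and (12) gives
$$P\le Ie^{\tau^+}\le I\max\{1,(100|t|)^{-\varepsilon}\}.$$
So blow-up in either direction can occur only at times in $2\mathbb Z$. Neither $B^+$ nor $B^-$ is empty, since otherwise Theorem 2(c) would give a $2$-periodic solution. Hence $B^+=B^-=2\mathbb Z$.

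Replacing $H(t,z)$ by $H(t-\frac12,z)$ completes the proof. ∎
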